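\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ts}{\tilde s}

\begin{document}

\title{Higgs zeros in cyclic collisions of $N$ magnetic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the zeros of the Higgs field on the collision axis for the cyclically symmetric scattering of $N$ BPS monopoles in the moduli space approximation. The result covers every $N$, every scattering channel, and the whole of each collision. When clusters of charges $l<N-l$ approach each other, the axis carries exactly two zeros, with winding numbers $+l$ and $-l$. They annihilate exactly once, and the remaining zeros never reach the axis. For equal clusters both axial zeros have positive winding. This proves and extends behavior seen in simulations of three and four monopoles. It also proves one part of a conjecture of Sutcliffe and disproves another, since the anti-zero survives at arbitrarily large separation of the clusters.
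\end{abstract}

\maketitle

\section{\MakeUppercase{Introduction}}

Slowly moving BPS monopoles approximately follow geodesics on their moduli space~\cite{Manton,Stuart}. Hitchin, Manton, and Murray~\cite{HMM} found the geodesics that describe head-on collisions of $N$ monopoles with cyclic symmetry $C_N$. They are labeled by an integer $0\le l\le N/2$. For $l=0$ the monopoles scatter by $\pi/N$ within a plane. For $l\ge1$, clusters of charges $l$ and $N-l$ collide along the symmetry axis and break up into a regular $N$-gon of single monopoles.

The zeros of the Higgs field mark the positions of well-separated monopoles, but their number can change in a collision. Houghton and Sutcliffe~\cite{HS,Zeros} found numerically that the tetrahedral $3$-monopole has an anti-zero, that is, a zero of negative winding number. Its analog in hyperbolic space is known explicitly and has the same property~\cite{MS}. From approximate Nahm data, Sutcliffe~\cite{Cyclic} conjectured the following for $N=3$, $l=1$. As the triangle contracts, a zero and an anti-zero are created on the axis. Later, the three original zeros hit the axis and merge with the anti-zero, leaving a zero of winding two.

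The closest work to ours is that of Bachmaier, Dvali, Seitz, and Valbuena-Berm\'udez~\cite{BDSV}, who simulated the cyclic collisions with $N\le4$ in the full field theory. They observed the annihilation of a zero with an anti-zero for cluster charges $1+2$ and $1+3$, and no anti-zero for $2+2$. Related configurations have since been computed by gradient flow~\cite{Fission}. For $N=2$ the axial Higgs field is known in closed form~\cite{BPP}. For $N\ge3$ the published evidence on these zeros is, to our knowledge, numerical or approximate, apart from the central zeros of the toroidal and cubic monopoles. Explicit Nahm data along the geodesic are unavailable even for $N=3$, $l=1$~\cite{Fission}.

Here we treat all $N$ and $l$, using inequalities in place of explicit solutions. Each geodesic has a natural parameter $\beta$, defined below. For $l\ge1$ it runs from $0$ (distant clusters) to $\infty$ (a large $N$-gon). For $l=0$, the value $\beta=0$ is the toroidal monopole. The symmetry axis is the $z$-axis.

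\medskip\noindent\textbf{Theorem.} \textit{Let $N\ge2$. For each $1\le l\le N/2$ there is a unique $\beta_c\in(0,\infty)$ for which (i)--(iii) hold.
\begin{itemize}
\item[(i)] The axis carries exactly two zeros $z_-<z_+$ for $\beta<\beta_c$, one zero $z_c$ for $\beta=\beta_c$, and none for $\beta>\beta_c$. Moreover, $z_\pm=z_c\pm C\sqrt{\beta_c-\beta}+O(\beta_c-\beta)$ with $C>0$.
\item[(ii)] If $l<N/2$, the winding numbers of $z_-$, $z_+$, and $z_c$ are $+l$, $-l$, and $0$. The position $z_+$ decreases strictly with $\beta$. No off-axis zero reaches the axis at any $\beta\in(0,\infty)$.
\item[(iii)] If $l=N/2$, both $z_-$ and $z_+$ have winding number $+l$.
\end{itemize}
In addition:
\begin{itemize}
\item[(iv)] If $l=0$, there is no zero on the axis for any $\beta>0$.
\item[(v)] If $0\le l<N/2$ and $\beta>0$, or if $l=N/2$ and $\beta>\beta_c$, the off-axis zeros have total winding $N$ and include a regular $N$-gon with vertices in the mirror planes.
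\end{itemize}}

Section~\ref{sec:cyclic} collects the background. In section~\ref{sec:axis} we find the shape of the Higgs field on the axis, and in section~\ref{sec:evol} we follow it through the collision. Section~\ref{sec:wind} gives the winding numbers. Sections~\ref{sec:planar} and~\ref{sec:nonplanar} complete the proof and discuss planar and non-planar scattering. The required properties of the Toda equations are proved in the appendix.

\section{\MakeUppercase{Cyclic Monopole Solutions}}
\label{sec:cyclic}

\textit{Nahm data.} We use units in which the vector boson mass is $2$. A charge-$N$ monopole corresponds to Hermitian $N\times N$ matrices $T_i(s)$ that solve Nahm's equations on $0<s<2$ and have simple poles with irreducible residues at both ends~\cite{Nahm,Hitchin}. For a $C_N$-symmetric monopole they take the Toda form~\cite{Toda,Braden}. With $X=T_1+iT_2$ and indices modulo $N$, this is $(Xu)_j=a_ju_{j+1}$ and $T_3=\mathrm{diag}(b_j)$, where
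\begin{equation}
a_j'=(b_j-b_{j+1})a_j,\qquad b_j'=\tfrac12(a_j^2-a_{j-1}^2).
\label{eq:toda}
\end{equation}
A prime always means $d/ds$. We take $a_j>0$ and center the monopole by $\sum_jb_j=0$. The product $\beta=\prod_ja_j$ is independent of $s$.

Irreducibility means that exactly one $a_j$ has no pole at each end. We call it $a_0$ at $s=0$ and $a_l$ at $s=2$. With $\ts=2-s$,
\begin{equation}
\begin{aligned}
a_j&=\frac{\sqrt{j(N-j)}}{s}\,\big(1+O(s^2)\big),&
b_j&=\frac{2j-N-1}{2s}+O(s),\\
a_{l+j}&=\frac{\sqrt{j(N-j)}}{\ts}\,\big(1+O(\ts^2)\big),\qquad&
b_{l+j}&=\frac{N+1-2j}{2\ts}+O(\ts),
\end{aligned}
\label{eq:ends}
\end{equation}
where $1\le j<N$ for $a$ and $1\le j\le N$ for $b$.\footnote{Since $b_j'$ has no $1/s$ term, all $a_j^2$ have the same $1/s$ coefficient, which vanishes for $j=0$. The constant terms of the $b_j$ are therefore equal, and they vanish by centering.} It follows that $a_0=\beta s^{N-1}(1+O(s^2))/(N-1)!$, and likewise for $a_l$ in terms of $\ts$.

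We take from the literature the existence of these solutions for every $l$ and every $\beta>0$, and their smooth dependence on $\beta$, up to the ends, once the poles are subtracted. Under Donaldson's diffeomorphism~\cite{Donaldson} they are the geodesics of~\cite{HMM}, with rational maps proportional to $w^l/(w^N-\beta)$. The two labels $l$ agree up to $l\leftrightarrow N-l$, which reverses the axis. Indeed, in both descriptions the generator of $C_N$ acts on the fibers over the axis with relative phase $e^{\pm2\pi il/N}$ (see section~\ref{sec:wind}).

Let $m=(b_0+b_1)/2$, and let $\delta=\beta\,\partial_\beta$. The appendix proves the following properties.
\begin{itemize}
\item[(P1)] $a_j(s)=a_{l-j}(2-s)$ and $b_j(s)=b_{l+1-j}(2-s)$. If $l=0$ or $l=N/2$, also $a_{-j}=a_j$ and $b_{1-j}=-b_j$, so that $m=0$.
\item[(P2)] $\delta a_j\ge0$ for all $j$ and $s$.
\item[(P3)] $m(0)=0$ and $m'\le0$.
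\item[(P4)] If $l=N/2$, then $b_j\le0$ for $1\le j\le l$.
\item[(P5)] Let $l\ge1$. As $\beta\to0$, $a_0(s)\to0$ for every $s<2$. As $\beta\to\infty$, the supremum of $a_0$ over any open subinterval tends to infinity.
\end{itemize}

\textit{The fields.} Let $w$ be the complex coordinate transverse to the axis. On pairs $\psi=(u,v)$ of $N$-vectors define
\begin{equation}
\Delta=\frac{d}{ds}+H,\qquad
H=\begin{pmatrix}T_3-z&Y^\dagger\\ Y&z-T_3\end{pmatrix},\qquad Y=X^\dagger-\bar w .
\end{equation}
The equation $\Delta^\dagger\psi=0$, or $\psi'=H\psi$, has a two-dimensional space of square-integrable solutions~\cite{Nahm,Hitchin}. For an orthonormal basis $\Psi=(\psi^{(1)},\psi^{(2)})$, the gauge field is $\Psi^\dagger d\Psi$ and the Higgs field is
\begin{equation}
\Phi=\Psi^\dagger(s-1)\Psi ,
\end{equation}
where $\Psi^\dagger$ includes integration over $s$. The matrix $\Phi$ is Hermitian and traceless, and its eigenvalues tend to $\pm1$ at infinity. By~\eqref{eq:toda}, $\Delta^\dagger\Delta$ acts on both $u$ and $v$ as
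\begin{equation}
L=-\frac{d^2}{ds^2}+(T_3-z)^2+\tfrac12(YY^\dagger+Y^\dagger Y).
\end{equation}
Its Dirichlet inverse $G$ satisfies $\Psi\Psi^\dagger=1-\Delta G\Delta^\dagger$.

\section{\MakeUppercase{The Higgs Field on the Axis}}
\label{sec:axis}

For $w=0$ the equation $\psi'=H\psi$ splits into $N$ blocks $(u_j,v_{j+1})$. In block $0$ we write $(u_0,v_1)=\sqrt{a_0}\,(p,q)$ and obtain
\begin{equation}
p'=(m-z)p+a_0q,\qquad q'=a_0p-(m-z)q .
\label{eq:block}
\end{equation}
This system is regular at $s=0$. Until section~\ref{sec:planar} we assume $1\le l\le N/2$.

At $s=2$ we have $\ts m\to l-N/2$ and $\ts a_0\to\sqrt{l(N-l)}$, so the Frobenius exponents are $\pm N/2$. The solution $(p,q)\sim\ts^{N/2}$ gives a real normalizable $\psi^{(1)}$. By (P1), a second solution $\psi^{(2)}$ lies in block $l$:
\begin{equation}
u^{(2)}_l(s)=-v^{(1)}_1(2-s),\qquad v^{(2)}_{l+1}(s)=u^{(1)}_0(2-s).
\label{eq:second}
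\end{equation}
Hence $\Phi=\mathrm{diag}(h,-h)$ on the axis. We shall show that $h(z)$ has exactly one critical point.

\textit{A formula for $h$.} From~\eqref{eq:block}, $(pq)'=a_0(p^2+q^2)=|\psi^{(1)}|^2$. Since $pq$ vanishes at $s=2$, it is negative on $[0,2)$. In particular, the components in~\eqref{eq:second} have no zeros on $(0,2)$. Define
\begin{equation}
e^\rho=-\frac pq,\qquad k_\pm=a_0e^{\pm\rho},\qquad
Q=\frac{p(s)q(s)}{p(0)q(0)},\qquad f=\frac1Q\int_s^2Q\,d\sigma ,
\end{equation}
and abbreviate $\kappa=k_++k_-$ and $\mu=k_+-k_-$. Then
\begin{equation}
\rho'=2(m-z)+\mu,\qquad Q'=-\kappa Q,\qquad f'=\kappa f-1 .
\label{eq:basic}
\end{equation}
The normalized density of $\psi^{(1)}$ is $-Q'$, so integration by parts gives
\begin{equation}
h(z)=f(0,z)-1 .
\end{equation}

By the Frobenius expansion, $\rho$, $\ts k_\pm$, $Q/\ts^N$, and $f/\ts$ are smooth in $(s,z,\beta)$ up to $s=2$. There,
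\begin{equation}
\ts k_+\to N-l,\qquad \ts k_-\to l,\qquad \frac f{\ts}\to\frac1{N+1},\qquad
\rho\to\tfrac12\log\frac{N-l}{l}\ge0 .
\label{eq:right}
\end{equation}
Differentiating the first equation of~\eqref{eq:basic} in $z$ gives $(Q\rho_z)'=-2Q$. Therefore
\begin{equation}
\rho_z=2f,\qquad \partial_zk_\pm=\pm2fk_\pm .
\label{eq:rhoz}
\end{equation}
The third equation then yields
\begin{equation}
f_z'=\kappa f_z+2\mu f^2,\qquad
f_{zz}'=\kappa f_{zz}+6\mu ff_z+4\kappa f^3 .
\label{eq:fz}
\end{equation}

\textit{Three inequalities.} Put $\Lambda_+=k_++2(b_0-z)$ and $\Lambda_-=k_--2(b_1-z)$. Equations~\eqref{eq:toda} and~\eqref{eq:basic}, together with $k_+k_-=a_0^2$, give
\begin{equation}
k_\pm'=k_\pm\Lambda_\pm-a_0^2,\qquad
\Lambda_\pm'=k_\pm\Lambda_\pm-a_{\mp1}^2 .
\label{eq:volterra}
\end{equation}
These relations are a form of the Kac--van Moerbeke transformation of the Toda lattice~\cite{KvM}. They imply
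\begin{equation}
(1-k_\pm f)'=k_\pm(1-k_\pm f)-k_\pm\Lambda_\pm f .
\label{eq:kf}
\end{equation}

If a function $F$ obeys $F'\le cF$ and is positive near $s=2$, it is positive on $(0,2)$, because $Fe^{-\int c}$ is non-increasing. Now $\ts\Lambda_+\to l+1$ and $\ts\Lambda_-\to N-l+1$, while $k_\pm f$ have limits below $1$ by~\eqref{eq:right}. Applying this observation first to~\eqref{eq:volterra} and then to~\eqref{eq:kf}, we find
\begin{equation}
\Lambda_\pm>0,\qquad k_\pm f<1 .
\label{eq:pos}
\end{equation}
Next, \eqref{eq:basic} and~\eqref{eq:fz} give $[Q(2f^2\pm f_z)]'=-4Qf(1-k_\pm f)<0$. The bracket vanishes at $s=2$, so
\begin{equation}
|f_z|<2f^2\qquad\text{on }[0,2).
\label{eq:grad}
\end{equation}

\textit{Uniqueness of the maximum.} Consider
\begin{equation}
U=f_{zz}-\frac{f_z^2}{f}-2f|f_z| ,
\end{equation}
which is locally Lipschitz in $s$. With $\tau=\operatorname{sign}f_z$, we have almost everywhere
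\begin{equation*}
\Big(\frac{f_z^2}f\Big)'=\kappa\frac{f_z^2}f+4\mu ff_z+\frac{f_z^2}{f^2},\qquad
(f|f_z|)'=2\kappa f|f_z|-|f_z|+2\tau\mu f^3 .
\end{equation*}
Combining these with~\eqref{eq:fz}, the result factorizes:
\begin{equation}
U'-\kappa U=\big(2f^2-|f_z|\big)\Big(2f(\kappa-\tau\mu)+\frac{|f_z|}{f^2}\Big).
\label{eq:key}
\end{equation}
Both factors are positive, by~\eqref{eq:grad} and $|\mu|<\kappa$. Thus $QU$ increases strictly to its limit $0$ at $s=2$, and $U(0)<0$. In terms of the Higgs field,
\begin{equation}
h_{zz}<\frac{h_z^2}{1+h}+2(1+h)|h_z| .
\end{equation}
Every critical point of $h$ is therefore a nondegenerate maximum. There is at most one, since two maxima would enclose a minimum.

Finally, $f'\ge-1$ and~\eqref{eq:pos} give, for every $s\in(0,2)$,
\begin{equation}
0<1+h(z)<s+\frac1{\max\big(k_+(s),k_-(s)\big)}\le s+\frac1{a_0(s)} .
\label{eq:upper}
\end{equation}
Since $\Lambda_\pm>0$, we have $k_\pm(s)\to\infty$ as $z\to\pm\infty$. Hence $h\to-1$ in both directions. So $h$ rises strictly from $-1$ to a single maximum $h_*(\beta)$ and falls strictly back to $-1$.

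\section{\MakeUppercase{Evolution Along the Geodesic}}
\label{sec:evol}

We now show that $h_*$ decreases strictly from $1$ to $-1$.

\textit{The sign of $f_z$.} Recall that $\rho'=2(m-z)+2a_0\sinh\rho$, and suppose $\rho(s_1)<0$. If $m(s_1)\le z$, then by (P3) $\rho$ decreases on $[s_1,2)$, which contradicts~\eqref{eq:right}. Hence $m>z$ on $[0,s_1]$, and in particular $z<0$. On this interval $\rho'>0$ at any zero of $\rho$, so $\rho<0$ throughout it.

Thus $\rho$ is negative on an initial interval, which may be empty, and non-negative afterwards. The same is true of $(Qf_z)'=2Q\mu f^2$. The function $Qf_z$ equals $h_z$ at $s=0$ and vanishes at $s=2$. It follows that
\begin{equation}
h_z(z)\le0\quad\Longrightarrow\quad f_z(s,z)\le0\ \text{ for all }s .
\label{eq:sign}
\end{equation}
For $z\ge0$ the initial interval is empty, and for $l<N/2$ we have $\rho>0$ near $s=2$. Hence
\begin{equation}
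h_z(z)<0\qquad\text{for } z\ge0,\ l<N/2 .
\label{eq:centre}
\end{equation}

\textit{Monotonicity in $\beta$.} Define the positive functions
\begin{equation}
P=Qf,\qquad \tilde P=\frac Q{k_+}-P=P\Big(\frac1{k_+f}-1\Big).
\end{equation}
They satisfy $P'=-Q$ and $\tilde P'=-Q\Lambda_+/k_+$. Applying $\delta$ to~\eqref{eq:volterra} at fixed $z$, we obtain
\begin{equation}
\big(\tilde P\,\delta k_++P\,\delta\Lambda_+\big)'=-\tilde P\,\delta(a_0^2)-P\,\delta(a_{-1}^2).
\label{eq:var}
\end{equation}
The bracket equals $Q\,\delta\log k_++2P\,\delta b_0$. By~\eqref{eq:ends} it tends to $1+\delta\rho(0)$ at $s=0$ and to $0$ at $s=2$. The right-hand side and its $z$-derivative are bounded. We integrate~\eqref{eq:var}, differentiate in $z$, and use~\eqref{eq:rhoz}:
\begin{equation}
2\,\delta h=\int_0^2\Big[\tilde P_z\,\delta(a_0^2)+P_z\,\delta(a_{-1}^2)\Big]ds .
\label{eq:dh}
\end{equation}

Suppose $h_z(z)\le0$. Since $\log P=\log f(0)-\int_0^sd\sigma/f$, \eqref{eq:sign} gives $P_z\le0$. Also $\partial_z\log(k_+f)=2f+f_z/f>0$ by~\eqref{eq:grad}, so $\tilde P_z<0$. Both weights in~\eqref{eq:dh} are non-negative by (P2), and $\delta(a_0^2)>0$ for small $s$. Therefore
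\begin{equation}
h_z(z)\le0\quad\Longrightarrow\quad\delta h(z)<0 .
\label{eq:mono}
\end{equation}
At the nondegenerate maximum this gives $dh_*/d\beta<0$.

\textit{The two limits.} By~\eqref{eq:upper} and (P5), $h_*\to-1$ as $\beta\to\infty$. For $\beta\to0$, fix $s_0<2$. We saw that $\rho(s_0,z)\to\pm\infty$ as $z\to\pm\infty$, so for each $\beta$ we can choose $z$ with $\rho(s_0,z)=0$. Since $k_\pm'\ge-a_0^2$,
\begin{equation*}
k_\pm(s)\le a_0(s_0)+\int_0^{s_0}a_0^2\,d\sigma\qquad(s\le s_0).
\end{equation*}
This bound tends to zero by (P2), (P5), and dominated convergence. Hence $Q\to1$ on $[0,s_0]$ and $\liminf h_*\ge s_0-1$. As $s_0$ is arbitrary, $h_*\to1$.

Thus $h_*$ vanishes at exactly one value $\beta_c$, and the count in (i) follows from section~\ref{sec:axis}. At $(z_c,\beta_c)$ we have $h=h_z=0$, $h_{zz}<0$, and $\partial_\beta h<0$, which gives the square-root law. At $z_+$ we have $h_z<0$, so \eqref{eq:mono} gives $dz_+/d\beta<0$.

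\section{\MakeUppercase{Winding Numbers of the Zeros}}
\label{sec:wind}

\textit{Transverse derivatives.} We use the standard differentiation rules of the ADHM construction (see, e.g., \cite{DHKM}). Let $\sigma_+(u,v)=(v,0)$, so that $\partial_w\Delta=\partial_w\Delta^\dagger=-\sigma_+$. Differentiating $\Delta^\dagger\Psi=0$ and its adjoint gives, for an operator $\mathcal O$,
\begin{equation}
D_w(\Psi^\dagger\mathcal O\Psi)=\Psi^\dagger\big(\sigma_+G\Delta^\dagger\mathcal O+\partial_w\mathcal O+\mathcal O\Delta G\sigma_+\big)\Psi .
\label{eq:rule}
\end{equation}
The operators $\Delta G$, $YG$, and $Y^\dagger G$ are bounded by Hardy's inequality. For $\mathcal O=s-1$ we get $D_w\Phi=-2\Psi^\dagger\sigma_+G\Psi$. Furthermore,
\begin{equation*}
\sigma_+\Delta\sigma_+=\sigma_+\Delta^\dagger\sigma_+=\sigma_+Y,\qquad \partial_wY=0,\qquad \partial_wG=GYG .
\end{equation*}
For $\mathcal O_n=\sigma_+G(YG)^{n-1}$, the three terms in~\eqref{eq:rule} are thus $\mathcal O_{n+1}$, $n\mathcal O_{n+1}$, and $\mathcal O_{n+1}$. By induction,
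\begin{equation}
D_w^n\Phi=-(n+1)!\;\Psi^\dagger\sigma_+G(YG)^{n-1}\Psi .
\label{eq:Dn}
\end{equation}

\textit{Expansion around the axis.} Extend the basis of section~\ref{sec:axis} by parallel transport along rays perpendicular to the axis. In this gauge the Taylor coefficient of $w^n$ in $\Phi$ is $D_w^n\Phi/n!$.

Let $\gamma=e^{2\pi i/N}$, and let $S$ multiply block $j$ by $\gamma^j$. Then $SH(w)S^{-1}=H(\gamma w)$. It follows that $\Phi_{11}$ is invariant under $w\to\gamma w$, while $\Phi_{21}$ is multiplied by $\gamma^l$. Hence
\begin{equation}
\Phi_{11}=h(z)+O(|w|^2),\qquad
\Phi_{21}=A(z)w^l+B(z)\bar w^{N-l}+O(|w|^{l+2}),
\label{eq:local}
\end{equation}
locally uniformly in $z$ and $\beta$. On the axis $G$ is diagonal, with entries
\begin{equation}
G_j=\Big(-\frac{d^2}{ds^2}+(b_j-z)^2+\frac{a_j^2+a_{j-1}^2}2\Big)^{-1}.
\end{equation}
By the maximum principle each $G_j$ has a strictly positive kernel, which decreases when the potential increases. On the axis $Y$ maps site $j$ to site $j+1$ with weight $a_j$. So \eqref{eq:Dn} and $\Phi_{21}=\overline{\Phi_{12}}$ give
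\begin{equation}
\begin{aligned}
A&=-(l+1)\,\big\langle u^{(2)}_l,\;G_l\,a_{l-1}G_{l-1}\cdots a_1G_1\,v^{(1)}_1\big\rangle,\\
B&=-(N-l+1)\,\big\langle u^{(1)}_0,\;G_N\,a_{N-1}G_{N-1}\cdots a_{l+1}G_{l+1}\,v^{(2)}_{l+1}\big\rangle .
\end{aligned}
\label{eq:AB}
\end{equation}
Every factor in these integrals has a fixed sign. Therefore \emph{$A$ and $B$ vanish nowhere on the axis, for any $\beta>0$.}

\textit{Orientation.} Suppose that near an axial zero $\Phi_{21}\neq0$ for $w\ne0$, and that it winds $\nu$ times around the axis. Enclose the zero in a cylinder so thin that $\Phi_{11}$ has a fixed sign on each lid. The degree on this cylinder vanishes if the two signs agree. Otherwise it is $\nu\operatorname{sign}h_z$, up to an overall orientation.

The sign of the Bogomolny equation produced by the construction does not depend on $N$, so we can fix the orientation with $N=1$. There $T_i=0$, and $\Phi=\frac23H+\dots$ near the origin. This has $h_z<0$, $\nu=-1$, and winding number $+1$. The winding number is therefore $\nu\operatorname{sign}h_z$.

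\textit{Unequal clusters.} For $l<N/2$, \eqref{eq:local} reads $\Phi_{21}=w^l(A+O(|w|))$. Every point of the axis thus has a neighborhood, locally uniform in $\beta$, that contains no off-axis zero. Moreover $\nu=l$. Since $h_z>0$ at $z_-$ and $h_z<0$ at $z_+$, their winding numbers are $+l$ and $-l$. At $z_c$ the function $h$ does not change sign, so the winding number is $0$. This proves (ii).

\textit{Equal clusters.} For $l=N/2$, (P1) and the symmetry of the kernels give
\begin{equation*}
B=-(l+1)\,\big\langle v^{(2)}_{l+1},\;G_{1-l}\,a_{l-1}\cdots a_1G_0\,u^{(1)}_0\big\rangle .
\end{equation*}
We compare this with $A$ factor by factor, for $z<0$. The potential at site $1-j$ exceeds that at site $j$ by $4b_jz$, which is non-negative for $1\le j\le l$ by (P4). Thus the kernels obey $G_{1-j}\le G_j$.

Since $m=0$ and $\rho(2)=0$, we have $\rho\equiv0$ at $z=0$. By~\eqref{eq:rhoz}, $\rho<0$ for $z<0$. This means $|u^{(1)}_0|<|v^{(1)}_1|$, and by~\eqref{eq:second} also $|v^{(2)}_{l+1}|<|u^{(2)}_l|$. Hence $|B|<|A|$ and $\nu=l$. For $z>0$ all these inequalities reverse, and $\nu=-l$.

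Finally, $h$ is even, because \eqref{eq:block} is now invariant under $p\leftrightarrow q$, $z\to-z$. So $z_-<0<z_+$, and both zeros have winding number $+l$. This proves (iii).

\section{\MakeUppercase{Planar Scattering}}
\label{sec:planar}

For $l=0$, \eqref{eq:block} is regular at both ends, so both normalizable solutions lie in block $0$. By (P1), $m=0$ and $a_0(2-s)=a_0(s)$. Let $M(s)$ be the fundamental matrix of~\eqref{eq:block} with $M(1)=1$. Since $a_0>0$, all its entries are positive for $s>1$.

Conjugation by $\epsilon=i\sigma_2$ reverses the sign of a real traceless symmetric matrix. Hence $M(2-s)=\epsilon M(s)\epsilon^{-1}$, and $(M^TM)_{12}$ is odd about $s=1$. The matrix element of the Higgs field between the two columns of $\sqrt{a_0}\,M$ is then
\begin{equation}
\int_0^2(s-1)\,a_0\,(M^TM)_{12}\,ds=2\int_1^2(s-1)\,a_0\,(M^TM)_{12}\,ds>0 .
\end{equation}
This proves (iv). In $\pi/N$ scattering, a zero can touch the axis only at the instant when the torus forms.

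\section{\MakeUppercase{Non-planar Scattering and Discussion}}
\label{sec:nonplanar}

\textit{Off-axis zeros.} In the cases listed in (v), the axial zeros are absent or have total winding $0$, and no other zeros accumulate on the axis. The off-axis zeros therefore form a compact set of total winding $N$.

Complex conjugation maps $H(w)$ to $H(\bar w)$. It reverses the orientation both of space and of the traceless Hermitian matrices, so it preserves winding numbers. Together with $C_N$, it permutes transitively the $2N$ wedges cut out by the mirror planes $\operatorname{Im}w^N=0$. If these planes contained no off-axis zero, the total winding would be a multiple of $2N$. Hence they contain one, and its $C_N$ orbit is a regular $N$-gon. This completes the proof of the theorem.

\textit{The tetrahedral monopole.} With respect to any of its four threefold axes, suitably oriented, this monopole lies on the geodesic $N=3$, $l=1$~\cite{HMM,Cyclic}. The tetrahedral group acts on the adjoint fiber at the center, and $D\Phi(0)$ intertwines the irreducible action on $\mathbb R^3$ with this action. Since $A(0)\neq0$, Schur's lemma shows that $D\Phi(0)$ is an isomorphism. The fiber is then irreducible, so the invariant vector $\Phi(0)$ vanishes.

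By~\eqref{eq:centre} this zero is $z_+$. The center is therefore an anti-zero of winding $-1$, and each threefold axis carries exactly one further zero, of winding $+1$. These are the five zeros found numerically in~\cite{HS,Zeros}.

\textit{The cubic monopole.} This monopole lies on the geodesic $N=4$, $l=2$~\cite{HMM}, and its Higgs field vanishes at the center~\cite{Zeros}. Since $h$ has its maximum at $z=0$, the cube forms exactly at $\beta_c$. The two incoming axial zeros have winding $+2$ until they meet at this instant.

\textit{Comparison with earlier work.}
\begin{itemize}
\item The annihilation seen in the $1+2$ and $1+3$ simulations~\cite{BDSV} occurs exactly once for every pair of unequal charges. Read backwards for $N=3$, it is the pair creation conjectured in~\cite{Cyclic}.
\item The merger conjectured in~\cite{Cyclic} does not occur. For $l<N/2$, the axis carries no zero of winding $N-l$ at any finite separation. The term $Aw^l$ in~\eqref{eq:local} never vanishes, and close enough to the axis it dominates $B\bar w^{N-l}$. The simulations start from an unsplit multiple zero, but on the exact geodesic this zero is always split.
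\item For $2\le l<N/2$ the anti-zero is itself multiple. The first example is the $2+3$ collision, where it has winding $-2$.
\item By (i), the speed of the axial zeros diverges as they meet, however slowly the monopoles move. For $N=2$ this accounts for the superluminal motion of the zeros noted in~\cite{BDSV}.
\end{itemize}

\section{\MakeUppercase{Conclusions and Outlook}}

We have found the number of Higgs zeros on the axis throughout every head-on cyclic $N$-monopole collision, together with the winding numbers of the two colliding zeros. For unequal clusters an anti-zero is present from the start of the collision until a single annihilation event. During this whole stage the charge-$N$ solution has at least $N+2$ zeros.

Two questions remain. We have not proved that the polygon in (v) exhausts the off-axis zeros, nor excluded off-axis zeros of canceling winding for equal clusters with $\beta\le\beta_c$. Also, the theorem concerns the exact BPS solutions along the geodesics. We have not estimated corrections from finite velocity or from a Higgs mass. The $2+3$ collision would be a natural test of how far the pattern persists.

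\section*{\MakeUppercase{Appendix: Toda Inequalities}}

By~\eqref{eq:toda}, $\omega_j=\log a_j^2$ satisfies
\begin{equation}
\omega_j''=2a_j^2-a_{j-1}^2-a_{j+1}^2 .
\label{eq:omega}
\end{equation}

\textit{Comparison principle.} Let $I$ be a set of indices modulo $N$. For $j\in I$, suppose that $d_j''=2n_j-n_{j-1}-n_{j+1}$, that $n_j$ has the sign of $d_j$, and that $\limsup d_j\le0$ at both ends. Suppose also that $n_i\le0$ whenever $i\notin I$ is adjacent to some $j\in I$ with $d_j>0$. Then $d_j\le0$ for all $j\in I$.

To see this, let $J(s)=\{j\in I:d_j(s)>0\}$. Kato's inequality gives, as distributions,
\begin{equation*}
\Big(\sum_{j\in I}\max(d_j,0)\Big)''\ \ge\ \sum_{j\in J}d_j''
=\sum_{j\in J}\ \sum_{i=j\pm1,\ i\notin J}(n_j-n_i)\ \ge\ 0 .
\end{equation*}
A non-negative convex function that tends to zero at both ends vanishes identically.

\textit{Proof of (P1).} For two solutions with the same $l$ and $\beta$, the differences of the $\omega_j$ vanish at both ends. The principle, with $I$ the full index set, shows that their $a_j$ coincide. The $b_j$ are then fixed by~\eqref{eq:toda} and centering. The substitutions in (P1) preserve \eqref{eq:toda}, \eqref{eq:ends}, and $\beta$, so they preserve the solution.

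\textit{Proof of (P2).} Take $d_j=-\delta\omega_j$ and $n_j=a_j^2d_j$, for all $j$. The end values of $d_j$ are $0$ or $-2$, so $d_j\le0$.

\textit{Proof of (P3).} Take $d_j=\omega_j-\omega_{-j}$ and $n_j=a_j^2-a_{-j}^2$, with $I=\{0<j<N/2\}$. The condition on neighbors holds because $n_0=0$, and either $n_{N/2}=0$ or $n_{(N+1)/2}=-n_{(N-1)/2}$.

At $s=0$ we have $d_j\to0$. At $s=2$ we have $\ts^2a_j^2\to r(N-r)$, where $r\le N/2$ is the cyclic distance from $j$ to $l$. For $j\in I$ this distance is at most the distance from $-j$ to $l$, which is nonzero. Hence $d_j\le0$, and $m'=(a_1^2-a_{-1}^2)/4\le0$. For $N=2$ this is trivial. Finally, $m(0)=0$ by~\eqref{eq:ends}.

\textit{Proof of (P4).} Equation~\eqref{eq:toda} gives
\begin{equation*}
b_j''=a_j^2(b_j-b_{j+1})+a_{j-1}^2(b_j-b_{j-1}).
\end{equation*}
For $1\le j\le l$, $b_j\to-\infty$ at both ends. Also $b_0=-b_1$ and $b_{l+1}=-b_l$. Suppose the maximum of $b_j(s)$ over these $j$ and all $s$ is positive, and take the smallest $j$ attaining it. At that point $b_j\ge b_{j+1}$ and $b_j>b_{j-1}$. Thus $b_j''>0$, which is impossible at a maximum.

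\textit{Proof of (P5).} The functions
\begin{equation*}
\hat a_j^2=\frac{\pi^2}{4}\,\frac{j(l-j)}{\sin^2(\pi s/2)},\qquad 0\le j\le l,
\end{equation*}
solve~\eqref{eq:omega} for $0<j<l$. On these indices, apply the principle to $d_j=\log(\hat a_j^2/a_j^2)$ and $n_j=\hat a_j^2-a_j^2$. Its hypotheses hold by~\eqref{eq:ends} and $\hat a_0=\hat a_l=0$. We get $a_j(1)\ge\hat a_j(1)>1$. The same argument, with $(j-l)(N-j)$ in place of $j(l-j)$, covers $l<j<N$. By (P1),
\begin{equation*}
a_0(1)^2=a_0(1)\,a_l(1)\le\beta .
\end{equation*}
For $\beta\le1$, (P2) gives $\omega_0\le C$ and $\omega_0''\ge-C$ on any compact subinterval. Given $s$, write $s=\theta+(1-\theta)s_1$ with $0<\theta\le1$ and $s_1\in(0,2)$. Convexity of $\omega_0+Cs^2/2$ gives $\omega_0(s)\le\theta\,\omega_0(1)+C_1$, with $C_1$ independent of $\beta$. Hence $a_0(s)\to0$ as $\beta\to0$.

For the other limit, suppose $a_0$ stays bounded on an open interval $K$ as $\beta\to\infty$. By (P2), every $\omega_j$ is locally bounded below. If $a_j^2$ is bounded in $L^1_{\rm loc}(K)$, then so is $\omega_j$. Integrating $a_{j+1}^2\le2a_j^2-\omega_j''$ against non-negative test functions gives the same bound for $a_{j+1}^2$. By induction all $a_j^2$ are bounded in $L^1_{\rm loc}(K)$. This contradicts $\sum_ja_j^2\ge N\beta^{2/N}$. Thus $\sup_Ka_0$ is unbounded, and by (P2) it tends to infinity.

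\end{document}
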